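\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\GF}{{\rm GF}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Regular polytopes with prescribed facets and vertex-figures:\\ the amalgamation problem is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Finite regular maps and hypermaps of every hyperbolic type exist on orientable surfaces and, by a theorem of Jones, Ma\v caj and \v Sir\'a\v n, on non-orientable ones. The corresponding existence problem in higher dimensions is the amalgamation problem for regular polytopes. Given two finite regular polytopes $\K$ and $\cL$, it asks whether some regular polytope has facets $\K$ and vertex-figures $\cL$, whether some finite one does, and whether the universal one is finite.

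We prove that all three questions are algorithmically undecidable in every rank $n\ge 4$, even when $\cL$ is fixed. We also construct, in each of these ranks, a pair $\K,\cL$ which occurs in an infinite regular polytope but in no finite polytope, regular or not. This gives a negative answer to a question of McMullen and Schulte. In rank $4$ one can take $\cL$ to be a regular map of type $\{12,3\}$ and genus $3$, and $\K$ to be a non-orientable regular map of type $\{24,12\}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A regular map of type $\{p,q\}$ is a surface assembled from $p$-gons, with $q$ of them around each vertex, whose automorphism group is transitive on flags. Abstract regular polytopes extend this notion to all dimensions. A regular polytope of rank $n$ is assembled from copies of a regular polytope $\K$ of rank $n-1$, its {\em facet}. These are arranged around each vertex in a pattern described by a second regular polytope $\cL$ of rank $n-1$, its {\em vertex-figure}. In rank $3$ the facet and the vertex-figure are polygons, and prescribing them amounts to prescribing the type of a map. In rank $4$ they are themselves regular maps.
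\smallskip

In rank $3$ the basic existence questions have complete answers. For all $p,q\ge 2$ there is a universal map of type $\{p,q\}$. It is finite exactly when $1/p+1/q>1/2$, and otherwise it covers infinitely many finite regular maps of the same type. Orientable examples come from the residual finiteness of triangle groups. Non-orientable examples are harder to find. They were constructed for all hyperbolic types by Jones, Ma\v caj and \v Sir\'a\v n, first for maps \cite{JMS1} and recently for hypermaps \cite{JMS2}.
\smallskip

In higher ranks the same questions make up the {\em amalgamation problem}. It goes back to Gr\"unbaum \cite{Gru}, was formulated in general by Schulte \cite{Sch}, and is a main theme of the monograph of McMullen and Schulte \cite{MS}. Let $\K$ and $\cL$ be finite regular polytopes which are {\em compatible}, meaning that the vertex-figure of $\K$ is isomorphic to the facet of $\cL$. There need not be a regular polytope with facet $\K$ and vertex-figure $\cL$. If there is one, then there is a {\em universal} one, denoted by $\{\K,\cL\}$, which covers all the others. One wants to know when $\{\K,\cL\}$ exists, when it is finite, and whether it covers any finite polytope with the same facet and vertex-figure.
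\smallskip

Answers are known for many families, notably for most pairs of spherical and toroidal maps \cite{MS}. McMullen and Schulte \cite{MS1} proved that if $\{\K,\cL\}$ is infinite and has a residually finite group, then it covers infinitely many finite regular polytopes with facet $\K$ and vertex-figure $\cL$. Whether this conclusion always holds was left open; see also \cite[Section 4C]{MS} and the problem collection \cite{SW}. Thus the higher-dimensional form of the problem solved in \cite{JMS1,JMS2} is the following.
\medskip

\noindent{\bf Question.} {\sl For which compatible finite regular polytopes $\K$ and $\cL$ does $\{\K,\cL\}$ exist, and for which is it finite? If it exists, must there be a finite regular polytope with facet $\K$ and vertex-figure $\cL$?}
\medskip

We show that the last part has a negative answer, and that no part admits an effective criterion. In the statement, a finite regular polytope is given to an algorithm as the multiplication table of its automorphism group, together with the distinguished generators.

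\begin{thm}\label{t:main}
For every $n\ge 4$ there is a finite regular polytope $\cL$ of rank $n-1$ with the following properties, in which $\K$ ranges over the finite non-orientable regular polytopes compatible with $\cL$.
\begin{itemize}
\item[{\rm (i)}] There is a $\K$ such that $\{\K,\cL\}$ exists, but every polytope with facets $\K$ and vertex-figures $\cL$, regular or not, is infinite.
\item[{\rm (ii)}] No algorithm decides, given $\K$, whether $\{\K,\cL\}$ exists.
\item[{\rm (iii)}] No algorithm decides, given a $\K$ for which $\{\K,\cL\}$ exists, whether there is a finite regular polytope with facet $\K$ and vertex-figure $\cL$.
\item[{\rm (iv)}] No algorithm decides, given a $\K$ for which there is such a finite regular polytope, whether $\{\K,\cL\}$ is finite.
\end{itemize}
For $n=4$ one can take $\cL$ to be an orientable regular map of type $\{12,3\}$ and genus $3$, and restrict $\K$ to non-orientable regular maps of type $\{24,12\}$.
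\end{thm}

The closest earlier results that we know of concern groups. Brown \cite{Bro} gave a triangle of finite groups whose colimit is an infinite simple group, and Hsu and Wise \cite{HW} gave a square of finite groups whose colimit is not residually finite. In such diagrams the finite groups and their overlaps may be chosen freely. The group of $\{\K,\cL\}$ is far more constrained. In rank $4$ it is generated by four involutions, and is obtained from two finite groups with a common dihedral subgroup by adding one commutation relation. In Theorem~\ref{t:main} one of these two groups is moreover fixed, and has order $96$.
\smallskip

Section~\ref{sec:poly} contains the background on polytopes. In Section~\ref{sec:proof} we prove Theorem~\ref{t:main} by encoding a finitely presented group in the facet $\K$ and computing the group of $\{\K,\cL\}$ as an iterated wreath product. The non-orientable regular maps with groups $\PSL(2,p)$ supplied by \cite{JMS2} serve as building blocks. Section~\ref{sec:example} gives an example based on Higman's group, and Section~\ref{sec:remarks} collects some consequences and open questions.

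\section{Polytopes, regularity, and existence of polytopes\\ with given facets and vertex-figures}\label{sec:poly}

We use the standard correspondence between polytopes and groups \cite[Section 2E]{MS}. A {\em string group} is a group with a sequence of generating involutions $r_0,\ldots,r_{n-1}$ such that $r_i$ and $r_j$ commute whenever $|i-j|\ge 2$. It is a {\em string C-group} if in addition
\[ \langle r_i : i\in I\rangle\cap\langle r_i : i\in I'\rangle=\langle r_i : i\in I\cap I'\rangle \]
for all sets of indices $I,I'$. String C-groups on $n$ generators are exactly the automorphism groups of regular polytopes of rank $n$, and the group with its generators determines the polytope. The facet corresponds to $\langle r_0,\ldots,r_{n-2}\rangle$ and the vertex-figure to $\langle r_1,\ldots,r_{n-1}\rangle$. The type is the list of orders of the products $r_{i-1}r_i$. The polytope is orientable if and only if some homomorphism to $\{\pm1\}$ sends every $r_i$ to $-1$. Finite regular polytopes of rank $3$ are regular maps.

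\begin{prop}[{\cite[Proposition 2E16(a) and Theorem 2E17]{MS}}]\label{p:C}
A string group $\langle r_0,\ldots,r_{n-1}\rangle$ is a string C-group in each of the following cases:
\begin{itemize}
\item[{\rm (a)}] $\langle r_0,\ldots,r_{n-2}\rangle$ and $\langle r_1,\ldots,r_{n-1}\rangle$ are string C-groups, and they intersect in $\langle r_1,\ldots,r_{n-2}\rangle$;
\item[{\rm (b)}] some homomorphism sends $r_0,\ldots,r_{n-1}$ to the respective generators of a string C-group and is injective on $\langle r_1,\ldots,r_{n-1}\rangle$.
\end{itemize}
\end{prop}

Our polytopes will be obtained by {\em twisting} in the sense of \cite[Chapter 8]{MS}: their groups split over the normal closure of $r_0$. For such groups the intersection condition is inherited from the vertex-figure.

\begin{lem}\label{l:twist}
Let $\langle r_0,\ldots,r_k\rangle$ be a string group in which $\langle r_1,\ldots,r_k\rangle$ is a string C-group. If some endomorphism sends $r_0$ to $1$ and fixes $r_1,\ldots,r_k$, then $\langle r_0,\ldots,r_k\rangle$ is a string C-group.
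\end{lem}

\begin{proof}
For each $j\ge1$ the endomorphism fixes $\langle r_1,\ldots,r_j\rangle$ pointwise and maps $\langle r_0,\ldots,r_{j-1}\rangle$ onto $\langle r_1,\ldots,r_{j-1}\rangle$. Hence the first two groups intersect in the third. Now apply Proposition~\ref{p:C}(a) and induction on $j$.
\end{proof}

Let $\K$ and $\cL$ be compatible, and write $\Aut(\K)=\langle r_0,\ldots,r_{n-2}\rangle$ and $\Aut(\cL)=\langle r_1,\ldots,r_{n-1}\rangle$. Define
\begin{equation}\label{eq:G}
G(\K,\cL)=\langle\, r_0,\ldots,r_{n-1}\mid \mbox{the relations of $\Aut(\K)$ and $\Aut(\cL)$},\ (r_0r_{n-1})^2=1\,\rangle .
\end{equation}
The group of any regular polytope with facet $\K$ and vertex-figure $\cL$ is a quotient of $G(\K,\cL)$. If there is such a polytope, then $G(\K,\cL)$ is the group of $\{\K,\cL\}$; see \cite[Section 4A]{MS}.
\smallskip

The group \eqref{eq:G} also controls polytopes without symmetry. Suppose that all facets of a polytope are isomorphic to $\K$ and all its vertex-figures to $\cL$, and let $r_i$ act on its flags by changing the face of rank $i$. Since $\K$ is regular, $r_0,\ldots,r_{n-2}$ induce the regular representation of $\Aut(\K)$ on the flags containing any given facet. The same holds for $\Aut(\cL)$ at each vertex, and $r_0$ commutes with $r_{n-1}$. So $G(\K,\cL)$ acts on the flags, with $\Aut(\K)$ acting faithfully. This is Hartley's {\em flag action} \cite{Har}.
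\smallskip

For $n=3$ the group \eqref{eq:G} is an extended triangle group, and its linearity underlies all the existence theorems mentioned above. For $n\ge4$ the relations of $\Aut(\K)$ need not follow from the type of $\K$. We will use these extra relations to encode a presentation.

\section{Proof of Theorem \ref{t:main}}\label{sec:proof}

We rely on the following known results. The first is part of \cite[Theorem 1]{JMS2}, stated in terms of groups.

\begin{prop}\label{p:JMS}
For every $\ell\ge7$ there are infinitely many primes $p$ such that $\PSL(2,p)$ is generated by involutions $a_1,a_2,a_3$ for which $a_1a_2$, $a_1a_3$ and $a_2a_3$ have orders $2$, $3$ and $\ell$.
\end{prop}

\begin{prop}\label{p:und}
{\rm (a) (Adian and Rabin; see \cite{Rab})} No algorithm decides whether a finitely presented group is trivial.

{\rm (b) (Bridson and Wilton \cite{BW})} No algorithm decides whether a finitely presented group has a non-trivial finite quotient.

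{\rm (c) (Higman \cite{Hig})} The group ${\rm Hig}=\langle\, h_i\ (i\in\mathbb{Z}_4)\mid h_i^{-1}h_{i+1}h_i=h_{i+1}^2\,\rangle$ is infinite and has no non-trivial finite quotient.
\end{prop}

Throughout, $S$ denotes $\Alt(5)$. By an {\em $S$-presentation} we mean a description $Q=\Phi/R$ of a group, where $\Phi=S_1*\cdots*S_m$ is a free product of $m\ge1$ copies of $S$ and $R$ is the normal closure of finitely many given elements, the relators. We consider three properties which it may have:
\begin{itemize}
\item[(E)] every $S_i$ embeds in $Q$;
\item[(F)] there is a finite quotient of $Q$ in which every $S_i$ embeds;
\item[(U)] $Q$ is finite.
\end{itemize}
Theorem~\ref{t:main} will be deduced from the following result.

\begin{thm}\label{t:transfer}
For every $n\ge4$ there are a finite regular polytope $\cL$ of rank $n-1$ and an algorithm which turns each $S$-presentation into a finite non-orientable regular polytope $\K$, compatible with $\cL$, such that the following hold.
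\begin{itemize}
\item[{\rm (a)}] If {\rm (E)} holds then $\{\K,\cL\}$ exists. Otherwise no polytope has facets $\K$ and vertex-figures $\cL$.
\item[{\rm (b)}] If {\rm (F)} holds then some finite regular polytope has facets $\K$ and vertex-figures $\cL$. Otherwise no finite polytope does.
\item[{\rm (c)}] The group $G(\K,\cL)$ is finite if and only if {\rm (U)} holds.
\end{itemize}
For $n=4$ the map $\cL$ is orientable, of type $\{12,3\}$ and genus $3$, and $\K$ has type $\{24,12\}$.
\end{thm}

The proof passes through amalgams of finite groups. A {\em system} is a finite family of finite groups, its {\em members}, together with finitely many relations $h=h'$ between their elements. A {\em completion} is a group equipped with homomorphisms from the members which respect the relations and whose images generate it. It is {\em faithful} if each of these homomorphisms is injective. Every completion is a quotient of the {\em universal} completion, which is the free product of the members modulo the relations.

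For a system, (E) will mean that it has a faithful completion, (F) that it has a finite faithful completion, and (U) that its universal completion is finite. Two systems or presentations are {\em equivalent} if each of (E), (F) and (U) holds for both or for neither.
\smallskip

There are three steps. We first replace the presentation by an equivalent system. We then replace this by a system shaped like a simplex, generated by $n$ finite groups of which any $n-1$ generate a member. Finally we place the generators of these $n$ groups at vertices of a polytope $\cL$ which covers the simplex, and symmetrise under $\Aut(\cL)$. The delicate point is to ensure that symmetrising loses no relations. The use of wreath products to compress many generators into a few is an idea of B.~H.~Neumann and H.~Neumann \cite{NN}.
\smallskip

Permutations act on the left, and $a^b=b^{-1}ab$. If $H$ permutes a finite set $Y$, then $M\wr H=M^Y\rtimes H$. We call $H$ the top group and write $M^{(y)}$ for the copy of $M$ in coordinate $y$. The top group in $M\wr S$ acts on five points. We recall three standard facts.
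\begin{itemize}
\item[(W)] If $H$ is $2$-transitive, $y\in Y$ and $h\in H$ moves $y$, then $M\wr H$ is the quotient of $M*H$ by the relations $[M,H_y]=[M,M^h]=1$, with $M$ becoming $M^{(y)}$.
\item[(A)] Alternating groups on sets of size at least $3$, with connected intersection graph, generate the alternating group on the union. Also, if $\Delta$ and $\Delta'$ have size at least $3$ and exactly one common point $z$, then any transitive subgroups of $\Alt(\Delta)$ and $\Alt(\Delta')$ generate $\Alt(\Delta\cup\Delta')$. Indeed, their commutators include a $3$-cycle on $\{z,y,y'\}$ for all $y\in\Delta\setminus\{z\}$ and $y'\in\Delta'\setminus\{z\}$.
\item[(P)] Let $M$ be a proper subgroup of a direct product of finitely many perfect groups, projecting onto each factor. Then two of the factors have epimorphisms onto a common non-trivial group which agree on $M$. Otherwise $M$ would project onto every pair of factors by Goursat's lemma, and iterated commutators would show that it contains every factor.
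\end{itemize}

The systems produced in the first step have a special form. A {\em lettered system} is described by a finite set $X_0$ with two partitions, one into {\em cells} and one into {\em letters}. Each cell $c$ has a member $H_c$, with embeddings $\varphi_x:S\to H_c$ for $x\in c$ whose images generate $H_c$. The relations are $\varphi_x(s)=\varphi_{x'}(s)$ for $s\in S$ and for $x,x'$ in the same letter. We think of a letter as a copy of $S$, and of its elements $x$ as its occurrences in the members. The system is {\em connected} if any two elements of $X_0$ are joined by a sequence in which consecutive terms share a cell or a letter.

\begin{lem}\label{l:letters}
From any $S$-presentation one can construct an equivalent connected lettered system.
\end{lem}

\begin{proof}
Take letters $t$ and $b_i,b_i'$ for $1\le i\le m$. For each relator $u=s_1\cdots s_l$, with $l\ge1$ and $s_k\in S_{i_k}$, take further letters $t_{u,k}$ for $0<k<l$, and put $t_{u,0}=t_{u,l}=t$. The members are as follows.
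\begin{itemize}
\item[(1)] For each $i$, a copy of $S\wr S$ in which $b_i$, $b_i'$ and $t$ occur as $S^{(1)}$, $S^{(2)}$ and the top group.
\item[(2)] For each pair $i,j$, a copy of $S\times S$ in which $b_i$ and $b_j'$ occur as the factors.
\item[(3)] For each relator $u$ and each $1\le k\le l$, a copy of $S\wr S$ in which $b_{i_k}$ and $t_{u,k-1}$ occur as $S^{(1)}$ and the top group. The letter $t_{u,k}$ occurs through the embedding of the top group followed by conjugation by $s_k^{(1)}$.
\end{itemize}
This system is connected. Let $P$ be its universal completion.

By (W), the members (1) and (2) alone have universal completion $\Phi\wr S$, with $b_i=S_i^{(1)}$ and with $t$ as top group. The members (3) force $t_{u,k}$ to be the conjugate of $t$ by $u_k^{(1)}$, where $u_k=s_1\cdots s_k$. We claim that these conjugates already satisfy the relations within each member (3) in $\Phi\wr S$. Constant tuples centralise $t$, so conjugating $t$ by $u_{k-1}^{(1)}$ has the same effect as conjugating it by
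\[ \delta=(1,u_{k-1}^{-1},u_{k-1}^{-1},u_{k-1}^{-1},u_{k-1}^{-1}). \]
Since $\delta$ centralises $\Phi^{(1)}$, the subgroup $(S_{i_k}\wr S)^\delta$ contains $b_{i_k}$ and the two relevant conjugates of $t$ in the required positions. This proves the claim. The only new relations are therefore those expressing $t_{u,l}=t$, and
\begin{equation}\label{eq:P}
P=(\Phi\wr S)\big/\big\langle\!\big\langle\, [u^{(1)},t] : u \mbox{ a relator}\,\big\rangle\!\big\rangle .
\end{equation}

If every $S_i$ embeds in a quotient $Q'$ of $Q$, it follows that $Q'\wr S$ is a faithful completion. Conversely, let $P'$ be any completion and let $\overline\Phi$ be the image of $\Phi^{(1)}$ in it. For each relator we have $u^{(1)}=u^{(2)}$ in $P'$, so $u^{(1)}$ is central in $\overline\Phi$. Thus $\overline\Phi/Z(\overline\Phi)$ is a quotient of $Q$. If $P'$ is faithful then every $S_i$ embeds in this quotient, because $S$ has trivial centre. This deals with (E) and (F).

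If $P$ is finite then so is its quotient $Q\wr S$. If $Q$ is finite, take $P'=P$. The perfect group $\overline\Phi$ then has centre of finite index, so it is finite by Schur's theorem. Hence $P$, a quotient of $\overline\Phi\wr S$, is finite.
\end{proof}

From now on we fix $n\ge4$, and put $\ell_i=i+6$ for $1\le i<n$ and $\ell_n=5$.

\begin{lem}\label{l:simplex}
From any connected lettered system one can construct an equivalent system with members $J_1,\ldots,J_n$, together with finite perfect groups $U_i=\langle a_{i,1},a_{i,2},a_{i,3}\rangle$ for $1\le i\le n$, such that the following hold.
\begin{itemize}
\item[{\rm (a)}] Each $J_k$ is generated by copies of the groups $U_i$ with $i\ne k$. The relations of the system identify the copies of each $U_i$.
\item[{\rm (b)}] In $U_i$ and in each of its non-trivial quotients, the three generators are involutions, and $a_{i,1}a_{i,2}$, $a_{i,1}a_{i,3}$ and $a_{i,2}a_{i,3}$ have orders $2$, $3$ and $\ell_i$.
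\item[{\rm (c)}] For $i\ne j$ the group $\Gamma_{ij}=\langle U_i,U_j\rangle$, with its six generators, is the same in all $J_k$ with $k\ne i,j$.
\item[{\rm (d)}] Let $n=4$ and $i\neq j$. If $j\ne4$, then the normal closure of $U_j$ in $\Gamma_{ij}$ is all of $\Gamma_{ij}$. The product of a generator of $U_i$ and a generator of $U_j$ has order $4$ if $4\in\{i,j\}$, and order $3$ or $6$ otherwise.
\end{itemize}
\end{lem}

\begin{proof}
We first build a set $X\supset X_0$. For $i<n$, a {\em block of colour $i$} is a copy $\Delta$ of the projective line over $\GF(p)$, with $p\ge17$, together with the group $T(\Delta)=\PSL(2,p)$ and three generators as in Proposition~\ref{p:JMS} for $\ell=\ell_i$. Different blocks will use different primes, which can be found by searching. In each block choose three {\em special} points such that no generator sends a special point to a special point. They can be chosen one at a time. At most six points are fixed by some generator, and at most eight more are earlier choices or their images.

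For each $x\in X_0$ take blocks $\Delta_1(x),\ldots,\Delta_{n-1}(x)$, one of each colour, and identify one special point of each with $x$. Next, order the elements of each cell. For consecutive elements $x,x'$ take new blocks $\Delta_4,\ldots,\Delta_{n-1}$ of the indicated colours (none if $n=4$), and form the {\em chain}
\[ \Delta_1(x),\ \Delta_4,\ \ldots,\ \Delta_{n-1},\ \Delta_2(x') \]
by gluing each block to the next at special points not used before. Do the same for each letter, with $\Delta_3(x')$ in place of $\Delta_2(x')$. No block needs more than three special points.

Let $X$ be the resulting set. Blocks of the same colour are disjoint, and any two blocks have at most one common point. Their intersection graph is connected, since the lettered system is connected.

For $i<n$ let $U_i\le\Alt(X)$ be the direct product of the groups $T(\Delta)$ of colour $i$. Let $a_{i,1},a_{i,2},a_{i,3}$ be the products of their respective generators. The factors are non-isomorphic simple groups, so these elements generate $U_i$ and satisfy (b). By (A), the groups $U_1,\ldots,U_{n-1}$ generate $\Alt(X)$, and we put $J_n=\Alt(X)$.
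\smallskip

For $k<n$ let $T_k=\langle U_i : i<n,\ i\ne k\rangle$. Deleting the blocks of colour $k$ breaks every chain, except for the chains of cells when $k=3$ and the chains of letters when $k=2$. What remains of a broken chain is still attached to $x$ or to $x'$. Hence each non-trivial orbit $O$ of $T_k$ meets $X_0$. The intersection is a cell if $k=3$, a letter if $k=2$, and a single point otherwise. By (A), $T_k$ is the direct product of the groups $\Alt(O)$. Define
\[ J_k=\prod_O H_O\wr\Alt(O), \]
where $H_O=H_c$ if $k=3$ and $O\cap X_0=c$, and $H_O=S$ if $k\ne3$.

For $x\in X_0$ let $\psi_x:S\to J_k$ be the embedding in coordinate $x$, given by $\varphi_x$ if $k=3$ and by the identity otherwise. Put $U_n=S$, embedded in $J_k$ by $s\mapsto\prod_{x\in X_0}\psi_x(s)$. As its generators we take three involutions with products of orders $2$, $3$ and $5$, those of the hemi-dodecahedron.

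Let $i<n$ with $i\ne k$, and let $h$ be one of the generators of $T(\Delta_i(x))$. For $s\in U_n$ the element $s^{-1}s^h$ is supported on the coordinates $x$ and $hx$, and $hx\notin X_0$. Its commutator with $s'\in U_n$ is therefore $\psi_x([s^{-1},s'])$. As $S$ is perfect, each $\psi_x(s)$ is a word in $U_i$ and $U_n$ which does not depend on $k$. The conjugates of the groups $\psi_x(S)$ under $T_k$ generate all the coordinate groups of $J_k$, and this proves (a).

It also follows that $\Gamma_{in}$ is the direct product of the groups $S\wr T(\Delta_i(x))$ for $x\in X_0$ and the groups $T(\Delta)$ of the remaining blocks of colour $i$. This description does not depend on $k$. For $i,j<n$ the group $\Gamma_{ij}$ is a fixed subgroup of $\Alt(X)$. So (c) holds.
\smallskip

Now let $n=4$. For distinct $i,j\le3$ the group $\Gamma_{ij}$ is a product of simple groups $\Alt(O)$, and $U_j$ projects non-trivially to each of them. In $\Gamma_{j4}$, killing $U_j$ identifies distinct commuting copies of $S$ in each factor, and so kills everything.

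Let $a$ and $a'$ be generators of $U_i$ and $U_j$. Suppose that $i,j\le3$. A point $z$ moved by both is special, so it lies in an orbit $\{z,az,a'z\}$ of $\langle a,a'\rangle$ of size $3$. Such points exist, and all other orbits have size at most $2$. Hence $aa'$ has order $3$ or $6$. If $j=4$, then $a'$ and $aa'a$ are involutions supported on disjoint sets of coordinates, so $aa'$ has order $4$. This proves (d).
\smallskip

It remains to prove equivalence. Let $P$ and $\Gamma$ be the universal completions of the old and the new system. Any completion $P'$ of the old system gives homomorphisms $J_k\to P'\wr\Alt(X)$. For $k<n$ we map each $H_O$ to $P'$ by the homomorphism of the corresponding cell if $k=3$, and by that of the letter containing $O\cap X_0$ otherwise. These homomorphisms agree on each $U_i$. So $P'\wr\Alt(X)$ is a completion of the new system, and it is faithful if $P'$ is. We show that for $P'=P$ this gives an isomorphism
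\begin{equation}\label{eq:Gamma}
\Gamma\cong P\wr\Alt(X).
\end{equation}

Any two of $J_1,\ldots,J_{n-1}$ share $U_n$ and some $U_i$ with $i<n$. Hence each $\psi_x$ is a well defined homomorphism $S\to\Gamma$. Its image commutes with $\Alt(O\setminus\{x\})$ for every non-trivial orbit $O$ of every $T_k$. These orbits cover $X$ and have a connected intersection graph. Any two of them which contain $x$ share a whole block $\Delta_i(x)$, so the graph stays connected when $x$ is removed from the orbits. By (A), $\psi_x(S)$ commutes with $\Alt(X\setminus\{x\})$. For $y\in X$ we may therefore define
\[ \psi_{x,y}(s)=h\,\psi_x(s)\,h^{-1},\qquad\mbox{where $h\in\Alt(X)$ and $hx=y$.} \]

For all $x,x'\in X_0$, equal or not, the images of $\psi_{x,y}$ and $\psi_{x',y'}$ commute for some pair $y\ne y'$, as one sees in $J_1$. By $2$-transitivity they commute for all $y\ne y'$.

If $c$ is a cell, then for $y$ in the corresponding orbit of $T_3$ the maps $\psi_{x,y}$ with $x\in c$ are the maps $\varphi_x$ followed by the embedding of $H_c$ in coordinate $y$ of $J_3$. If $x$ and $x'$ lie in the same letter, then $\psi_{x,y}=\psi_{x',y}$ in $J_2$ for $y$ in the corresponding orbit of $T_2$. Conjugating by $\Alt(X)$, we see that for every $y\in X$ the maps $\psi_{x,y}$ extend to a homomorphism $P\to\Gamma$. These homomorphisms have commuting images and are permuted by $\Alt(X)$. They combine to give the inverse required for \eqref{eq:Gamma}.

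This deals with (U). Finally, each composite $H_c\to P\to\Gamma$ is conjugate to a coordinate embedding of $H_c$ in $J_3$ followed by $J_3\to\Gamma$. So any faithful completion of the new system contains a faithful completion of the old one, and (E) and (F) follow.
\end{proof}

We turn to the vertex-figure. Suppose that $A=\langle r_1,\ldots,r_{n-1}\rangle$ is a string C-group which acts on $\{1,\ldots,n\}$, with $r_i$ inducing the transposition $(i,i+1)$. Put
\[ D=\langle r_1,\ldots,r_{n-2}\rangle,\qquad V=\langle r_2,\ldots,r_{n-1}\rangle . \]
The vertex set of the corresponding polytope is $\Omega=A/V$, with base vertex $o=V$. It is partitioned into {\em fibres} $\Omega_i=\{go : g\in A,\ g1=i\}$ for $1\le i\le n$.

\begin{lem}\label{l:L}
There is a finite group $A$ of this kind, with three distinct marked points $v_{i,1},v_{i,2},v_{i,3}$ in each fibre $\Omega_i$, such that the following hold.
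\begin{itemize}
\item[{\rm (a)}] The subgroup $D$ is the full stabiliser of $n$ in $A$. In particular it is transitive on $\Omega\setminus\Omega_n$.
\item[{\rm (b)}] If an element $g\ne1$ of $A$ fixes the three marked points of a fibre, then $n=4$ and $g$ stabilises no other fibre.
\end{itemize}
For $n=4$ the corresponding map is orientable, of type $\{12,3\}$ and genus $3$.
\end{lem}

\begin{proof}
First let $n=4$. Put $(c_1,c_2,c_3,c_4)=(0,0,1,-1)$, and define involutions of $\{1,2,3,4\}\times\mathbb{Z}_4$ by
\[ r_1(i,a)=((12)i,\,c_i-a),\quad r_2(i,a)=((23)i,\,-a),\quad r_3(i,a)=((34)i,\,-a). \]
One checks that $(r_1r_3)^2=(r_2r_3)^3=1$ and that $(r_1r_2)^3$ is the map $(i,a)\mapsto(i,a+1)$. This map generates a normal subgroup $Z$ of order $4$. The quotient $A/Z$ satisfies the Coxeter relations of $\Sym(4)$ and maps onto $\Sym(4)$. Hence $|A|=96$, and $Z$ is the kernel of the action on $\{1,2,3,4\}$. By Proposition~\ref{p:C}(b), $A$ is a string C-group. Since $Z\le D$, part (a) holds.

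The group $A$ is transitive on the $16$ points, and $V$ has order $6$ and fixes $(1,0)$. So these points may be identified with $\Omega$. Mark any three points in each fibre. An element $g$ which fixes the marked points of a fibre fixes that fibre pointwise. Words of odd length in the generators act on each fibre by a map $a\mapsto c-a$, so $g$ induces an even permutation of the fibres. If $g$ stabilises a second fibre, then $g\in Z$ and hence $g=1$. This proves (b). The sign of the action on fibres shows that the map is orientable. It has $16$ vertices, $24$ edges and $4$ faces, so its genus is $3$.
\smallskip

Now let $n\ge5$, and let $T=\Alt(e)$ for a large integer $e$. Choose elements $t_{ab}=t_{ba}^{-1}$ of $T$ for $1\le a<b\le n$, independently and uniformly at random. The products $t_{ab}t_{bc}t_{ca}$ around two different triangles $\{a,b,c\}$ are independent and uniform, since each triangle has an edge not in the other. With probability tending to $1$ as $e\to\infty$, two such elements generate $T$, by Dixon's theorem \cite{Dix}. With probability at least $1-2/(e-1)$ they have different cycle types. We fix $e\ge7$ and a choice for which both properties hold for all pairs of different triangles, traversed in any way.

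Let $Z$ be the group of all functions $\Sym(n)\to T$, with $\Sym(n)$ acting by $(\sigma\cdot f)(g)=f(g\sigma)$. Put $f_{ab}(g)=t_{ga,gb}$, so that $\sigma\cdot f_{ab}=f_{\sigma a,\sigma b}$. In $Z\rtimes\Sym(n)$ let
\[ r_1=f_{12}\,(1,2),\qquad r_i=(i,i+1)\quad(2\le i<n). \]
These elements generate a string group $A$, which is a string C-group by Proposition~\ref{p:C}(b). The subgroup $D$ contains all permutations of $\{2,\ldots,n-1\}$, and hence the elements $y_a=f_{1a}\,(1,a)$ for $2\le a<n$. It therefore contains
\[ z_{ab}=y_ay_by_a\,(a,b)=f_{1a}f_{ab}f_{b1}\qquad(2\le a<b<n). \]

For each $g$ the values $z_{ab}(g)$ generate $T$. As $n\ge5$, a permutation $g$ is determined by the family of sets $g\{1,a,b\}$ with $2\le a<b<n$. So for $g\ne h$ there are $a,b$ such that $z_{ab}(g)$ and $z_{ab}(h)$ have different cycle types. By (P), the elements $z_{ab}$ generate $Z$. Thus $Z\le D$, and (a) follows.

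If $z\in Z$ is supported on exactly one element of $\Sym(n)$, then no non-trivial element of $V$ centralises $z$. So only the identity fixes both $o$ and $zo$. Mark these two points and a third point of $\Omega_1$, and mark an image of this triple under $A$ in each other fibre. Then (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:transfer}]
Let $\cL$ be the polytope of the group $A$ in Lemma~\ref{l:L}. Given an $S$-presentation, apply Lemmas~\ref{l:letters} and~\ref{l:simplex} to obtain an equivalent system $J_1,\ldots,J_n$, and let $\Gamma$ be its universal completion. Label the vertices $v\in\Omega$ by putting $a_v=a_{i,\mu}$ if $v=v_{i,\mu}$, and $a_v=1$ if $v$ is not marked. For $1\le k\le n$ define
\[ N_k=\prod_{g\in A}J_{gk},\qquad \xi_v=(a_{gv})_{g\in A}\in N_k\quad(v\in\Omega\setminus\Omega_k). \]
We claim that, for distinct $i,j,k$, inside $N_k$ we have
\begin{equation}\label{eq:pairs}
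\langle\,\xi_v : v\in\Omega_i\cup\Omega_j\,\rangle=\prod_{g\in A}\Gamma_{gi,gj}.
\end{equation}

The left side projects onto each factor on the right, and these factors are perfect. If \eqref{eq:pairs} fails, then by (P) there are $g\ne h$ in $A$ and epimorphisms $\alpha$ and $\beta$ from $\Gamma_{gi,gj}$ and $\Gamma_{hi,hj}$ onto a non-trivial group $M$, such that
\[ \alpha(a_{gv})=\beta(a_{hv})\qquad\mbox{for all }v\in\Omega_i\cup\Omega_j . \]
We may assume that these values are not all trivial on $\Omega_i$. The values on $\Omega_i$ then generate a non-trivial quotient of both $U_{gi}$ and $U_{hi}$. By Lemma~\ref{l:simplex}(b), exactly three of them are non-trivial. The orders of their pairwise products determine both the index $gi$ and the numbering of the three values. Hence $gi=hi$, and $hg^{-1}$ fixes the three marked points of $\Omega_{gi}$.

By Lemma~\ref{l:L}(b) we must have $n=4$ and $gj\ne hj$. The values on $\Omega_j$ are then all trivial, since otherwise the same argument would give $gj=hj$. So $\alpha$ kills $U_{gj}$ and $\beta$ kills $U_{hj}$. At least one of $gj$ and $hj$ is different from $4$, so Lemma~\ref{l:simplex}(d) gives $M=1$. This contradiction proves \eqref{eq:pairs}. In particular, $N_k$ is generated by the elements $\xi_v$ with $v\notin\Omega_k$.
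\smallskip

For $h\in A$ the rule $(h\cdot f)(g)=f(gh)$ defines an isomorphism $N_k\to N_{hk}$ which sends $\xi_v$ to $\xi_{hv}$. Thus $D$ acts on $N_n$. Put $r_0=\xi_o$. This is an involution, and it commutes with $r_2,\ldots,r_{n-2}$. By Lemma~\ref{l:L}(a),
\[ N_n\rtimes D=\langle r_0,r_1,\ldots,r_{n-2}\rangle , \]
and by Lemma~\ref{l:twist} this is a string C-group. Let $\K$ be its polytope. It is finite, effectively constructed, and compatible with $\cL$. It is non-orientable because $r_0$ lies in the perfect subgroup $N_n$.

Suppose for the moment that $n=4$. The coordinates of $(r_0r_1)^2=\xi_o\,\xi_{r_1o}$ are the products $a_va_w$ with $(v,w)=(go,gr_1o)$ for $g\in A$. Here $v$ and $w$ lie in different fibres. These pairs include a perfect matching between any two fibres, namely an orbit of $Z$, and at least two of the four pairs in such a matching consist of marked points. By Lemma~\ref{l:simplex}(d), $(r_0r_1)^2$ has order $12$. So $\K$ has type $\{24,12\}$.
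\smallskip

We now compute $G=G(\K,\cL)$ for general $n$. Let $N$ be the free product of $N_1,\ldots,N_n$ modulo the identification of all copies of each $\xi_v$. The group $A$ acts on $N$, and the relations \eqref{eq:G} hold in $N\rtimes A$ because $r_{n-1}$ fixes $o$.

Conversely, $V$ centralises $r_0$ in $G$, so we may define elements $\xi_{ho}=hr_0h^{-1}$ of $G$ for $h\in A$. Those with $ho\notin\Omega_n$ satisfy the relations of $N_n$. Conjugating by $A$ shows that the relations of every $N_k$ hold. Hence $G\cong N\rtimes A$.

The natural maps $N_k\to\Gamma^A$ combine to give a homomorphism $N\to\Gamma^A$, and we construct its inverse. For $g\in A$ and $v\notin\Omega_k$, let $\xi_{v,g}\in N_k$ have entry $a_{gv}$ in coordinate $g$ and $1$ elsewhere. Suppose that $v\in\Omega_i$ and $k,k'\ne i$. Since $n\ge4$, we can choose $j\notin\{i,k,k'\}$. By \eqref{eq:pairs} and Lemma~\ref{l:simplex}(c), a single word in the $\xi_w$ with $w\in\Omega_i\cup\Omega_j$ represents $\xi_{v,g}$ in both $N_k$ and $N_{k'}$. So $\xi_{v,g}$ is a well defined element of $N$.

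For fixed $g$ the assignment $a_{gv}\mapsto\xi_{v,g}$ respects the relations of every $J_k$, so it defines a homomorphism $\Gamma\to N$. The images for different $g$ commute, since any two vertices lie outside a common fibre $\Omega_k$ and we may calculate in $N_k$. We obtain a homomorphism $\Gamma^A\to N$. It is the required inverse, because $\xi_v=\prod_g\xi_{v,g}$. Therefore
\begin{equation}\label{eq:wreath}
G(\K,\cL)\cong\Gamma\wr A,
\end{equation}
where $A$ acts regularly on the coordinates. This proves (c).
\smallskip

Let $\Gamma'$ be a faithful completion of the system $J_1,\ldots,J_n$. Then $\Gamma'\wr A$ is a quotient of $G$ in which $\Aut(\K)$ and $A$ embed. By Lemma~\ref{l:twist} it is a string C-group. Its polytope has facet $\K$ and vertex-figure $\cL$, and is finite if $\Gamma'$ is finite.

Conversely, take any polytope with facets $\K$ and vertex-figures $\cL$, and let $G'$ be the image of $G$ in its flag action. The group $N_n$ embeds in $G'$, and by conjugation so does every $N_k$. Each $J_k$ is the factor of $N_k$ in the coordinate $g=1$. So the image in $G'$ of that coordinate of \eqref{eq:wreath} is a faithful completion of the system, and it is finite if the polytope is finite. This proves (a) and (b).
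\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $C$ be a finitely presented perfect group. Then $C\wr S$ is finitely presented, by (W). We claim that it is generated by the top group and its conjugates by the elements $c^{(1)}$, where $c$ runs over the generators of $C$. The subgroup $M$ which they generate contains $(c,c^{-1},1,1,1)$ and $(c,1,c^{-1},1,1)$ for each generator $c$. Hence $M\cap C^{(1)}$ is normal in $C^{(1)}$ and contains the commutators of the generators. As $C$ is perfect, the claim follows.

These conjugates, together with any finite list of further homomorphisms $S\to C\wr S$, make $C\wr S$ a quotient of a free product $\Phi$ of copies of $S$. By enumerating consequences of the relations we can express the old generators in terms of the new ones. Tietze transformations then produce an $S$-presentation. We use this in two ways, starting from a finitely presented perfect group $B$.
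\smallskip

First, given a word $w$ in the generators of $B$, let
\begin{equation}\label{eq:C}
C(B,w)=(B*S)\big/\big\langle\!\big\langle\,[S,S^w]\,\big\rangle\!\big\rangle .
\end{equation}
This group is finitely presented and perfect. Give $C(B,w)\wr S$ the $S$-presentation whose factors are the above conjugates of the top group, together with the copy of $S$ from \eqref{eq:C} in the first coordinate. The conjugates of the top group embed in the finite quotient $S$, so (E) and (F) depend only on the last factor.

If $w$ is trivial in a quotient of $C(B,w)$, then the image of $S$ there is abelian, and hence trivial. If $w$ is non-trivial in a quotient $B'$ of $B$, then $C(B,w)$ maps onto the restricted regular wreath product of $S$ by $B'$, in which $S$ embeds. It follows that (E) holds if and only if $w\ne1$ in $B$, and that (F) holds if and only if $w$ is non-trivial in some finite quotient of $B$.

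Higman's group is perfect, and $h_0\ne1$ in it by the cyclic symmetry of its presentation. Taking $B={\rm Hig}$ and $w=h_0$, we obtain (i) from Theorem~\ref{t:transfer}.

One can decide whether a finitely presented group $B$ is perfect. If it is not, then it is non-trivial and has a non-trivial finite quotient. Both problems in Proposition~\ref{p:und} therefore remain undecidable for perfect groups. An algorithm as in (ii) would tell us which generators of a perfect group $B$ are trivial, contrary to Proposition~\ref{p:und}(a).

For (iii), apply the construction to $B*{\rm Hig}$ and the word $wh_0$, where $w$ is a generator of $B$. This word is never trivial, so $\{\K,\cL\}$ exists. It survives in a finite quotient of $B*{\rm Hig}$ if and only if $w$ survives in a finite quotient of $B$. An algorithm as in (iii) would thus contradict Proposition~\ref{p:und}(b).
\smallskip

Second, give $(B*B)\wr S$ the $S$-presentation whose factors are just the above conjugates of the top group. It always satisfies (F), and it satisfies (U) if and only if $B$ is trivial. So (iv) follows from Theorem~\ref{t:transfer} and Proposition~\ref{p:und}(a).
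\end{proof}

\section{An example}\label{sec:example}

We look more closely at the pair used for Theorem~\ref{t:main}(i), with $n=4$. The map $\cL$ is a four-fold cyclic cover of the tetrahedron, branched at the centres of the faces. Each of its four faces is a $12$-gon passing through all the vertices in three of the four fibres. Two faces therefore share eight vertices. These large overlaps provide the subgroups \eqref{eq:pairs}, through which relations pass from one facet to another.
\smallskip

Let $C=C({\rm Hig},h_0)$ and $Q=C\wr S$. The group $C$ is generated by six elements, four from Higman's group and two from $S$. The $S$-presentation of $Q$ thus has eight factors: the top group, six conjugates of it, and the copy of $S$ inside $C$. All eight embed in $Q$. We obtain a non-orientable regular map $\K$ of type $\{24,12\}$ for which $\{\K,\cL\}$ exists and has type $\{24,12,3\}$.

In a finite quotient of $C$ the element $h_0$ is trivial, and so is the image of $S$. Hence $C$ has no non-trivial finite quotient, and the eighth factor dies in every finite quotient of $Q$. Consequently $\Aut(\K)$ embeds in no finite quotient of $G(\K,\cL)$, and no finite polytope has these facets and vertex-figures.
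\smallskip

The first seven factors already generate $Q$. They give a second $S$-presentation of the same group, and with it a second map $\K'$ of type $\{24,12\}$. This presentation satisfies (E) and (F), but not (U). So $\{\K',\cL\}$ is infinite and covers some finite regular polytope with facet $\K'$ and vertex-figure $\cL$. We show that it covers only finitely many.

By \eqref{eq:P}, \eqref{eq:Gamma} and \eqref{eq:wreath}, the group $G(\K',\cL)$ has a normal subgroup of finite index generated by finitely many commuting images of $\Phi$. In a finite quotient, each of these becomes a perfect group $\overline\Phi$ such that $\overline\Phi/Z(\overline\Phi)$ is a finite quotient of $Q$, and hence a quotient of $\Alt(5)$. The Schur multiplier of $\Alt(5)$ has order $2$, so $|\overline\Phi|\le120$. The finite quotients of $G(\K',\cL)$ therefore have bounded order. As the group is finitely generated, it has only finitely many normal subgroups of finite index. Thus the conclusion of the theorem of McMullen and Schulte \cite{MS1} can fail even when one finite polytope is known to exist.

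\section{Remarks}\label{sec:remarks}

For maps, the constructions over finite fields give finite regular examples of a prescribed type whose size can be estimated. In higher ranks no such estimate is possible. By Theorem~\ref{t:main}(iii), no computable function of $|\Aut(\K)|$ bounds the size of the smallest finite regular polytope with facet $\K$ and vertex-figure $\cL$, among those $\K$ for which there is one. Such a bound would reduce the existence question to a finite search.
\smallskip

The group of a universal polytope with finite facets and vertex-figures can also have an unsolvable word problem. By \eqref{eq:P}, an element $u\in\Phi$ is trivial in $Q$ if and only if $u^{(1)}$ commutes with the top group in $P$. By \eqref{eq:Gamma} and \eqref{eq:wreath}, $P$ is a finitely generated subgroup of $G(\K,\cL)$. So it suffices to take $Q=C\wr S$, presented on conjugates of the top group, where $C$ is a finitely presented perfect group with unsolvable word problem.
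\smallskip

The facets constructed here are very large, and our results do not settle the remaining cases of Gr\"unbaum's problem on locally toroidal polytopes. They do raise the question of which fixed vertex-figures lead to a decidable amalgamation problem. In rank $4$ the proof uses three marked points in each fibre, so it does not apply to the tetrahedron or to its toroidal double cover $\{6,3\}_{(2,0)}$. We do not know whether Theorem~\ref{t:main} holds for either of these.

\end{document}
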